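\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
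\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2em,itemsep=4pt}

\title[Steady MHD flows near tori of any knot type]{Steady MHD flows with prescribed rotational transform\\ near tori of any knot type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct analytic steady solutions of the ideal incompressible MHD equations, with velocity nowhere parallel to the magnetic field, on shells foliated by toroidal flux surfaces. One flux surface and the whole rotational transform profile can be prescribed. The surface is any analytic torus in a $C^3$-open set that contains all analytic tori of revolution and thin tubes of every knot type. The profile is any analytic function, so the field may have shear and dense rational surfaces. The solutions can have trivial Euclidean symmetry group and arbitrarily small Alfv\'en Mach number. The main idea is to close the lines of both Els\"asser fields and to give them nontrivial holonomy. This removes the resonances and turns the problem into a Cauchy--Kovalevskaya system in the flux label.
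\end{abstract}
\maketitle

\section{Introduction}

Grad~\cite{Grad} argued that a toroidal plasma without symmetry should not be expected to have smooth nested flux surfaces. His objection is a local one. When the rotational transform varies, the surfaces covered by closed field lines are dense, and on each of them force balance imposes a solvability condition that a general geometry has no reason to satisfy. Confined plasmas usually rotate, so the same question arises for the steady equations of ideal incompressible magnetohydrodynamics (MHD),
\begin{equation}\label{mhd}
u\cdot\nabla u-B\cdot\nabla B+\nabla\Pi=0,\qquad \curl(u\times B)=0,\qquad \Div u=\Div B=0 .
\end{equation}
Here $u$ is the velocity, $B$ is the magnetic field and $\Pi$ is the total pressure, so that the plasma pressure is $\Pi-|B|^2/2$. The flow is called \emph{non-parallel} if the electric field $-u\times B$ does not vanish. Both $u$ and $B$ are then tangent to the equipotentials, which are the flux surfaces.

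In the static case $u=0$, many non-symmetric equilibria with nested tori are now known. G\'omez-Serrano, Liehr and Taylor~\cite{GSLT} disproved Grad's conjecture by means of smooth families with closed field lines. Landreman~\cite{Landreman} found explicit analytic solutions, some of them with shear, and these were extended in~\cite{ICLT,IJLCT,LS}. Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas~\cite{EPP} realized every knot type, by smooth equilibria with constant transform and by finitely differentiable ones with small shear. In these works the shape of the surfaces is an output of the construction. Nilsson, Wahl\'en and Weber~\cite{NWW} were able to prescribe a nearly flat wall in a periodic slab, with the same Diophantine transform on all the surfaces.

Much less is known about non-parallel flows. Under axial symmetry they are described by a generalized Grad--Shafranov equation~\cite{Hameiri,TT}. Without symmetry, Weitzner and Sengupta~\cite{WS} studied the (compressible) problem in a periodic slab and showed that perturbations of a steady flow typically develop singularities on resonant surfaces. They proposed formal series for nearly parallel flows with weak shear and nearly rational transform, and left open whether the resonances can be avoided in general. The first exact non-axisymmetric examples with nested tori are due to Kaltsas, Evangelias, Kuiroukidis and Throumoulopoulos~\cite{KEKT}, who stretch an axisymmetric solution of Solov'ev type by a linear map. Their solutions fill a solid torus and may have shear. However, their flux surfaces come from a finite-dimensional family of unknotted algebraic tori, all invariant under a rotation of order two.

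The purpose of this paper is to solve the local existence problem for~\eqref{mhd} near a given torus, for an open set of tori and with no restriction on the rotational transform. Thus, once a flow across the field is allowed, a dense set of rational surfaces is no obstruction for these shapes.

We write $\T=\R/2\pi\Z$. All tori are embedded in $\R^3$, and ``analytic'' means real analytic. A \emph{$C^3$-neighborhood} of a torus consists of the images of all embeddings that are $C^3$-close to a fixed parametrization of it. A \emph{tube} is a surface of the form
\begin{equation}\label{tube}
\Sigma_\sigma=\{\gamma(t)+\sigma\,c(\chi,t):(\chi,t)\in\T^2\},
\end{equation}
where $\gamma:\T\to\R^3$ is an analytic embedding, $c:\T^2\to\R^3$ is analytic, and each $c(\cdot,t)$ is an embedding of $\T$ into the plane $\gamma'(t)^\perp$. For small $\sigma>0$, this surface bounds a solid torus with the knot type of~$\gamma$. The \emph{perimeter} of the tube is the length of the curve $c(\cdot,t)$, regarded as a function of~$t$.

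\begin{theorem}\label{main}
Let $\Sigma_0$ be an analytic torus of revolution, or a tube~\eqref{tube} with nonconstant perimeter and with $\sigma$ small enough in terms of $\gamma$ and~$c$. Then $\Sigma_0$ has a $C^3$-neighborhood $\mathcal U$ with the following property. Let $\Sigma\in\mathcal U$ be analytic, and let $\omega$ and $\iota$ be analytic functions near $0\in\R$ with $\omega(0)\neq0$. Then~\eqref{mhd} has an analytic solution $(u,B,\Pi)$ on a neighborhood $\Omega$ of $\Sigma$, and there are analytic coordinates $(\rho,\chi,\zeta):\Omega\to(-\rho_0,\rho_0)\times\T^2$, such that:
\begin{enumerate}
\item $\Sigma=\{\rho=0\}$, and $\rho$ is the signed volume between $\Sigma$ and the corresponding level torus. The fields $u$ and $B$ are tangent to all these tori, and $u\times B$ vanishes nowhere.
\item The angles $\chi$ and $\zeta$ are homotopic to the poloidal and toroidal angles of $\Sigma_0$, and
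\begin{equation}\label{Bform}
B=\omega(\rho)\bigl(\partial_\zeta+\iota(\rho)\,\partial_\chi\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

The set $\mathcal U$ does not depend on the profiles, and no arithmetic or smallness condition is placed on the transform~$\iota$. If $\iota$ is not constant, the rational surfaces are dense in $\Omega$, and yet the current $\curl B$ is analytic. The plasma pressure can be made positive by adding a constant to $\Pi$ (after reducing $\rho_0$). A positive mass density $\varrho(\rho)$ can be included by replacing $u$ with $u/\sqrt{\varrho}$.

The flow that achieves this can be as slow as one likes compared with the Alfv\'en speed.

\begin{corollary}\label{cor}
Fix a knot type, a number $M>0$, and profiles $\omega,\iota$ as above. There is a solution satisfying \textnormal{(i)} and \textnormal{(ii)} whose flux surfaces bound solid tori of this knot type, such that $|u|<M|B|$ everywhere and no Euclidean isometry other than the identity maps a flux surface onto itself. In particular the solution has no symmetry, even up to changes of sign of $u$ and~$B$.
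\end{corollary}

\begin{remark}
The domain $\Omega$ is a thin shell, whose width depends on $\Sigma$ and on the profiles. Unlike the examples of~\cite{KEKT}, our solutions are not shown to extend to a magnetic axis, and the method does not seem to reach it, since the holonomy on which it relies degenerates there. We also do not know whether every analytic torus has the property in Theorem~\ref{main}.
\end{remark}

Section~\ref{ideas} explains the strategy. In Section~\ref{nonlinear} we isolate the conditions that a parametrization of a single torus has to meet, and in Section~\ref{extension} we prove that they suffice to produce a solution nearby. Section~\ref{linear} is devoted to the linear operator that appears in these conditions. They are verified for thin tubes in Section~\ref{tubes} and for tori of revolution in Section~\ref{revolution}. Theorem~\ref{main} and Corollary~\ref{cor} are deduced in Section~\ref{final}.

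\section{Ideas of the proof}\label{ideas}

\noindent\emph{Closed Els\"asser lines.} Given an integer $q\geq1$, let
\[
\T_q^2=(\R/2\pi\Z)\times(\R/2\pi q\Z),\qquad \Box=\partial_z^2-\partial_\theta^2,
\]
where $(\theta,z)$ are the coordinates on $\T^2_q$. We look for an embedding $\Phi(\rho,\theta,z)$ with constant Jacobian, and we set
\begin{equation}\label{ansatz}
B=b_1(\rho)\,\Phi_\theta+b_2(\rho)\,\Phi_z,\qquad u=b_2(\rho)\,\Phi_\theta+b_1(\rho)\,\Phi_z .
\end{equation}
The slope $b_1/b_2$ of $B$ is arbitrary, but the Els\"asser fields $u\pm B=(b_2\pm b_1)(\Phi_\theta\pm\Phi_z)$ have closed lines, in the same two homology classes on all the surfaces. With $\lambda=b_2^2-b_1^2$, the system~\eqref{mhd} reduces to
\begin{equation}\label{wave}
\lambda(\rho)\,\Box\Phi=(\nabla\Pi)\circ\Phi .
\end{equation}
That steady MHD becomes a wave equation with a volume constraint in coordinates adapted to $u\pm B$ is well known; see Golovin~\cite{Golovin}. In particular, the resonances are those of $u\pm B$ and not those of $B$, as is also visible in the dispersion relation of~\cite{WS}.

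\medskip\noindent\emph{Holonomy.} Since the periods are commensurable, $\Box$ has no small divisors and gains one derivative on its range, a fact exploited by Rabinowitz~\cite{Rabinowitz}. But it has an infinite-dimensional kernel, formed by the waves that are constant along one family of closed lines. The observation behind our proof is that the operator to be inverted is not $\Box$. It acts on vector fields tangent to a flux surface, and up to terms of order zero it is the product of the \emph{covariant} derivatives along $\partial_z+\partial_\theta$ and $\partial_z-\partial_\theta$. If parallel transport around each closed line is a nontrivial rotation of the tangent plane, both factors are invertible and the resonant waves disappear. Only finitely many obstructions remain.

\medskip\noindent\emph{The radial evolution.} When these obstructions vanish we call the parametrized torus admissible. For such a torus, the volume constraint determines the normal part of $\Phi_\rho$ and the tangential operator determines the rest. In a suitable Banach algebra this gives an equation $\Phi_\rho=\NN(\rho,\Phi_\theta,\Phi_z)$, in which $\NN$ is nonlocal but loses no derivatives. The abstract Cauchy--Kovalevskaya theorem then applies. (For Beltrami fields, the classical version of this theorem is used to extend data from a torus in~\cite{ELP}.)

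\medskip\noindent\emph{Finding admissible tori.} For the metric $R(z)^2d\theta^2+s(z)^2dz^2$, the holonomy angle is $\oint(R'/s)\,dz$. If $R$ is not constant, this number can be changed by reparametrizing the meridian, without moving the surface. A thin tube is close to this model when $q$ is comparable with the inverse of its thickness, and we control the effects of its curvature and of its cross-section by averaging twice. For a torus of revolution there is no small parameter. We remove the remaining obstructions by a genericity argument, which rests on the fact that a persistent kernel would force a rough parametrization to be smoother than it is.

\section{The nonlinear problem}\label{nonlinear}

We work with the Banach spaces
\[
\CC=C^0(\T^2_q),\qquad \YY=\{f\in C^1(\T_q^2):\Box f\in\CC\},\qquad \|f\|_\YY=\|f\|_{C^1}+\|\Box f\|_{C^0},
\]
where $\Box f$ is taken in the sense of distributions. Translations act on $\YY$ as a strongly continuous group of isometries, and mollification shows that smooth functions are dense. Hence the identity
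\[
\Box(fg)=f\,\Box g+g\,\Box f+2(f_zg_z-f_\theta g_\theta)
\]
and the chain rule for $C^2$ functions hold in $\YY$. In particular $\YY$ is a Banach algebra. We write $\langle f\rangle$ for the mean of $f$ over $\T^2_q$, and $\YY_0$ for the functions in $\YY$ with zero mean. The indices $i,k$ range over $\{\theta,z\}$ and are summed when repeated. Vector fields and one-forms on $\T^2_q$ are identified with pairs of functions.

To a map $X\in\YY^3$ we attach the one-form $\eta_X=\Box X\cdot dX$. Since $\Box$ is symmetric and commutes with the skew operators $\partial_i$,
\begin{equation}\label{meanzero}
\langle\eta_X\rangle=0 .
\end{equation}
Suppose now that $X$ is a smooth embedding, with induced metric $G=E\,d\theta^2+2F\,d\theta\,dz+H\,dz^2$, and put $N=(E+H)/2$. From $X_{zz}\cdot X_\theta=F_z-H_\theta/2$, $X_{\theta\theta}\cdot X_\theta=E_\theta/2$ and the symmetric formulas, we get
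\begin{equation}\label{eta}
\eta_X=(F_z-N_\theta)\,d\theta+(N_z-F_\theta)\,dz .
\end{equation}
Let $\Gamma_\theta=(\Gamma^i_{\theta k})$ and $\Gamma_z=(\Gamma^i_{zk})$ be the matrices of Christoffel symbols of $G$. We define
\begin{equation}\label{L}
L_Gx=G\,(\Box x+2\Gamma_zx_z-2\Gamma_\theta x_\theta),\qquad \widehat L_G(x,\mu)=L_Gx-\mu ,
\end{equation}
and regard $\widehat L_G$ as an operator $\YY_0^2\times\R^2\to\CC^2$. These definitions make sense for any $C^1$ metric. Notice that $L_G$ annihilates constants.

If $x\in\YY^2$ and $\xi=x^kX_k$, the Leibniz rule gives $\Box\xi\cdot X_i=(L_Gx)_i+x^k\,\Box X_k\cdot X_i$. As $(d\eta_X)_{ki}=\Box X_k\cdot X_i-\Box X_i\cdot X_k$, we arrive at the basic identity
\begin{equation}\label{basic}
\Box\xi\cdot X_i-\Box X_i\cdot\xi=(L_Gx)_i+x^k(d\eta_X)_{ki}.
\end{equation}

We say that an analytic embedding $X:\T_q^2\to\R^3$ is \emph{admissible} if
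\begin{equation}\label{adm}
d\eta_X=0\qquad\text{and}\qquad \widehat L_G\ \text{is invertible}.
\end{equation}
The first condition is the tangential part of~\eqref{wave}. Both are invariant under dilations of~$\R^3$.

Admissible embeddings will be obtained by reparametrizing a given one. Let $X$ be a $C^3$ embedding and $P$ an analytic function on $\T_q^2$. For $\varphi\in\YY^2$ put $Y=\id+\varphi$ and
\[
\RR(\varphi)=\eta_{X\circ Y}+d(P\circ Y),\qquad \FF(\varphi,\mu)=\RR(\varphi)-\mu ,
\]
where $\FF$ is viewed as a map $\YY_0^2\times\R^2\to\CC^2$. By~\eqref{meanzero}, every zero of $\FF$ has $\mu=0$. The expression $\RR(\varphi)$ is a polynomial in $\nabla\varphi$ and $\Box\varphi$ whose coefficients are polynomials in $DX$, $D^2X$ and $dP$, evaluated at~$Y$. Therefore $\FF$ is of class $C^1$, and $\FF$ and $D\FF$ depend continuously on $X\in C^3$.

Suppose that $X$ is smooth and $Y$ is a smooth diffeomorphism, and let $G$ be the metric of $\Psi=X\circ Y$. The variation $\dot\varphi=DY\,x$ changes $\Psi$ by $\xi=x^k\Psi_k$. It thus changes $(\eta_\Psi)_i$ by
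\[
\Box\xi\cdot\Psi_i+\Box\Psi\cdot\xi_i=(\Box\xi\cdot\Psi_i-\Box\Psi_i\cdot\xi)+\partial_i\bigl(\eta_\Psi(x)\bigr).
\]
By~\eqref{basic} and Cartan's formula for the Lie derivative $\mathcal L_x$,
\begin{equation}\label{lin}
D\RR(\varphi)[DY\,x]=L_Gx+\mathcal L_x\RR(\varphi).
\end{equation}
The device of representing variations by vector fields on the source, so that the derivative becomes a simpler operator plus a term bilinear in the residual and the displacement, is also used in~\cite[Section~4]{EPP}.

\begin{lemma}\label{open}
Let $X$ and $P$ be analytic. Suppose that $\varphi_*\in\YY_0^2$ is such that $\id+\varphi_*$ is a diffeomorphism, $\RR(\varphi_*)=0$, and $D\FF(\varphi_*,0)$ is invertible. Then for every analytic embedding $\widetilde X$ that is $C^3$-close to $X$ there is an analytic diffeomorphism $Y$, $C^1$-close to $\id+\varphi_*$, such that $\widetilde X\circ Y$ is admissible. If $\widetilde X=X$, one can take $Y=\id+\varphi_*$.
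\end{lemma}

\begin{proof}
Replace $X$ by $\widetilde X$ in the definition of $\FF$. The implicit function theorem gives a zero $(\varphi,0)$ near $(\varphi_*,0)$ at which $D\FF$ is invertible, and $Y=\id+\varphi$ is a diffeomorphism.

To see that $\varphi$ is analytic we use the parameter trick of~\cite{Angenent}. For $\tau\in\R^2$, let $\FF_\tau$ be the map defined by $\widetilde X(\cdot+\tau)$ and $P(\cdot+\tau)$. It is analytic in $(\tau,\varphi,\mu)$, so for small $\tau$ it has a unique zero near $(\varphi,0)$, which depends analytically on~$\tau$. On the other hand, $(\varphi(\cdot+\tau),0)$ is a zero of $\FF_\tau$ and depends continuously on $\tau$. Hence $\tau\mapsto\varphi(\cdot+\tau)$ is analytic with values in $\YY^2$, and evaluation at a point shows that $\varphi$ is analytic.

The form $\eta_{\widetilde X\circ Y}=-d(P\circ Y)$ is closed, and~\eqref{lin} reads $D\RR(\varphi)[DY\,x]=L_Gx$. Since $\langle DY\rangle$ is the identity matrix, the map $x\mapsto DY(x-\langle DY\,x\rangle)$ is an automorphism of $\YY_0^2$. As $L_G$ annihilates constants, $\widehat L_G$ is the composition of $D\FF(\varphi,0)$ with this automorphism, so it is invertible.
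\end{proof}

\section{Extension of an admissible torus}\label{extension}

\begin{proposition}\label{CK}
Let $X:\T^2_q\to\R^3$ be admissible, let $J\neq0$ be a real constant, and let $\lambda$ be analytic near $0$ with $\lambda(0)\neq0$. There are $\rho_0>0$, an analytic embedding $\Phi:(-\rho_0,\rho_0)\times\T^2_q\to\R^3$ and an analytic function $\Pi$ on its image such that
\[
\Phi(0,\cdot)=X,\qquad \det(\Phi_\rho,\Phi_\theta,\Phi_z)=J,\qquad \lambda(\rho)\,\Box\Phi=(\nabla\Pi)\circ\Phi .
\]
\end{proposition}

We shall use the following theorem of Nirenberg~\cite{Nirenberg} and Nishida~\cite{Nishida}. Let $\mathcal X_r$, $0<r<r_1$, be complex Banach spaces with $\mathcal X_r\subset\mathcal X_{r'}$ and $\|\cdot\|_{r'}\leq\|\cdot\|_r$ for $r'<r$. Suppose that, whenever $r'<r$, the map $\mathcal G$ is holomorphic from $\{|\rho|<\rho_1\}\times\{\|w\|_r<a\}$ to $\mathcal X_{r'}$ and satisfies
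\begin{equation}\label{NN}
\|\mathcal G(\rho,w)-\mathcal G(\rho,\tilde w)\|_{r'}\leq\frac{C\|w-\tilde w\|_r}{r-r'},\qquad \|\mathcal G(\rho,0)\|_{r'}\leq\frac{C}{r_1-r'} .
\end{equation}
Then, for some $\epsilon>0$, the problem $w_\rho=\mathcal G(\rho,w)$, $w(0)=0$ has a unique solution that, for every $r$, is holomorphic on $|\rho|<\epsilon(r_1-r)$ with values in $\{\|w\|_r<a\}$.

\begin{proof}[Proof of Proposition~\ref{CK}]
We complexify all the spaces and extend the dot product bilinearly. For a pair $e=(e_\theta,e_z)\in\YY^3\times\YY^3$, consider the operator $A_e:\YY^3\times\C^2\to\CC^2\times\YY\times\C^2$ given by
\[
A_e(\xi,\mu)=\Bigl(\bigl(\Box\xi\cdot e_i-\Box e_i\cdot\xi-\mu_i\bigr)_i,\ (e_\theta\times e_z)\cdot\xi,\ \bigl(\langle\xi\cdot e_i\rangle\bigr)_i\Bigr).
\]
Because $\YY$ is an algebra, $A_e$ is bounded and depends polynomially on $e$.

We claim that $A_e$ is invertible at $e^0=(X_\theta,X_z)$. Every $\xi\in\YY^3$ can be written uniquely as
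\[
\xi=x^kX_k+\psi\,\frac{X_\theta\times X_z}{|X_\theta\times X_z|^2},\qquad x\in\YY^2,\quad \psi\in\YY .
\]
The second component of $A_{e^0}(\xi,\mu)$ is $\psi$. By~\eqref{basic} and~\eqref{adm}, the first one is $L_Gx-\mu$ plus a bounded linear function of $\psi$. Once $\psi$ is known, it therefore determines $\mu$ and $x-\langle x\rangle$, and it can take any value. The third component is $\langle Gx\rangle$, which fixes $\langle x\rangle$ because $\langle G\rangle$ is positive definite. This proves the claim.

The set $\mathcal O$ of those $e$ for which $A_e$ is invertible is open and invariant under translations of $\T^2_q$. For $e\in\mathcal O$ and small $\rho\in\C$, let $\NN(\rho,e)\in\YY^3$ be the $\xi$-component of the solution of
\begin{equation}\label{defN}
A_e(\xi,\mu)=\Bigl(-\frac{\lambda'(\rho)}{\lambda(\rho)}\bigl((\partial_ze_z-\partial_\theta e_\theta)\cdot e_i\bigr)_i,\ J,\ 0\Bigr).
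\end{equation}
The derivatives of $e$ on the right only need to lie in $\CC$, so $\NN$ is holomorphic. It commutes with translations and is real for real arguments. Fix $a,\rho_1>0$ such that $\NN$ is defined, bounded and Lipschitz for $|\rho|<\rho_1$ and $\|e-e^0\|_\YY<2a$.

Let $\YY_{(r)}$ be the space of those $f\in\YY$ for which $\tau\mapsto f(\cdot+\tau)$ extends to a bounded holomorphic $\YY$-valued function on the polydisc $\{|\tau_\theta|,|\tau_z|<r\}$, with the supremum norm $\|\cdot\|_r$. By Cauchy's estimate, $\partial_i$ maps $\YY_{(r)}$ to $\YY_{(r')}$ with norm at most $(r-r')^{-1}$. Since $X$ is analytic, there is $r_1>0$ such that $\|e^0(\cdot+\tau)-e^0\|_\YY<a$ on the polydisc of radius~$r_1$. If $r\leq r_1$ and $\|w\|_r<a$, the function
\[
\tau\mapsto\NN\bigl(\rho,(e^0+w)(\cdot+\tau)\bigr)
\]
is holomorphic on the polydisc of radius $r$, and for real $\tau$ it is the translate of $\NN(\rho,e^0+w)$. Thus $w\mapsto\NN(\rho,e^0+w)$ maps the ball $\|w\|_r<a$ into $\YY_{(r)}^3$. It is holomorphic in $(\rho,w)$, bounded and Lipschitz, with constants independent of $r$. Consequently
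\[
\mathcal G(\rho,w)=(\partial_\theta,\partial_z)\,\NN(\rho,e^0+w)
\]
satisfies~\eqref{NN}. Let $w$ be the solution of $w_\rho=\mathcal G(\rho,w)$ with $w(0)=0$, which is real for real $\rho$ by uniqueness, and set
\[
\Phi(\rho)=X+\int_0^\rho\NN\bigl(\rho',e^0+w(\rho')\bigr)\,d\rho'.
\]
Then $\Phi$ is analytic in all its variables, $(\Phi_\theta,\Phi_z)=e^0+w$, and $\Phi_\rho=\NN(\rho,\Phi_\theta,\Phi_z)$.

The second component of~\eqref{defN} says that the Jacobian of $\Phi$ is $J$, so $\Phi$ is an embedding for small $\rho_0$. The first component reads
\begin{equation}\label{cauchy}
\Box\Phi_\rho\cdot\Phi_i-\Box\Phi_i\cdot\Phi_\rho+\frac{\lambda'}{\lambda}\,\Box\Phi\cdot\Phi_i=\mu_i(\rho).
\end{equation}
Take the mean over $\T_q^2$. The first two terms cancel because $\Box$ is symmetric, and the third has zero mean by~\eqref{meanzero}. Hence $\mu=0$.

Consider the one-form $\Xi=\lambda\,\Box\Phi\cdot d\Phi$ on $(-\rho_0,\rho_0)\times\T_q^2$. Equation~\eqref{cauchy}, multiplied by $\lambda$, states that $(d\Xi)_{\rho i}=0$. As $dd\Xi=0$, the remaining component $(d\Xi)_{\theta z}$ is independent of $\rho$, and it vanishes at $\rho=0$ by~\eqref{adm}. So $\Xi$ is closed, and its periods vanish by~\eqref{meanzero}. Writing $\Xi=d(\Pi\circ\Phi)$ finishes the proof.
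\end{proof}

\section{Inverse of the linear operator}\label{linear}

We study $\widehat L_G$ by treating $z$ as a time variable. Throughout the rest of the paper,
\[
\eps=1/q,\qquad t=\eps z\in\T .
\]

\subsection{Reduction to a period map}
Let $G$ be a $C^1$ metric on $\T_q^2$, and put $\Gamma_\pm=\Gamma_z\pm\Gamma_\theta$. In terms of $y^\pm=x_z\pm x_\theta$ and $\nu=\mu/\eps$, the equation $\widehat L_G(x,\mu)=f$ becomes
\begin{equation}\label{system}
(\partial_z-\partial_\theta)y^+=(\partial_z+\partial_\theta)y^-=-\Gamma_-y^+-\Gamma_+y^-+G^{-1}(f+\eps\nu).
\end{equation}
This is a transport system in the space $\ZZ$ of pairs $(y^+,y^-)$ of continuous functions $\T\to\R^2$ that have the same mean $\bar y$. Integration along the characteristics shows that its Cauchy problem is well posed in $\ZZ$. We supplement it with the equation
\begin{equation}\label{m}
m_z=\eps\,\bar y,\qquad m(0)=0 .
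\end{equation}
Solving~\eqref{system}--\eqref{m} with $f=0$ on $[0,2\pi q]$, we obtain a bounded operator on $\ZZ\times\R^2$,
\[
K_G\bigl(y^\pm(0),\nu\bigr)=\bigl(y^\pm(2\pi q)-y^\pm(0),\ m(2\pi q)\bigr).
\]
It depends continuously on $G\in C^1$.

\begin{lemma}\label{reduce}
The kernels of $K_G$ and $\widehat L_G$ are isomorphic. If $K_G$ is invertible, so is $\widehat L_G$. If moreover $\|K_G^{-1}\|$, $\|G^{-1}\|_{C^0}$ and $q\|\Gamma_\pm\|_{C^0}$ are at most $C_0$, then $\|\widehat L_G^{-1}\|\leq Cq^2$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
The first equality in~\eqref{system} says that the form $\frac12(y^+-y^-)\,d\theta+\frac12(y^++y^-)\,dz$ is closed. For a $2\pi q$-periodic solution, its period in $\theta$ vanishes by the definition of $\ZZ$, and its period in $z$ vanishes exactly when $m(2\pi q)=0$. Hence the solutions of $\widehat L_G(x,\mu)=f$ correspond bijectively to the periodic solutions of~\eqref{system} with $m(2\pi q)=0$. By Duhamel's formula, these conditions amount to an equation $K_G(y^\pm(0),\nu)=g$, where $g$ depends linearly on $f$. This proves the first two assertions.

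Under the additional bounds, Gr\"onwall's inequality shows that the propagator is bounded on all subintervals of $[0,2\pi q]$. Thus $g$, $\nu$ and $y^\pm$ are $O(q\|f\|_{C^0})$. Since $x$ has zero mean and $\T^2_q$ has diameter $O(q)$, we get $\|x\|_{C^1}\leq Cq^2\|f\|_{C^0}$. The bound for $\Box x$ follows from~\eqref{system}.
\end{proof}

It is convenient to move along the characteristics, replacing $y^\pm(\theta,z)$ by $y^\pm(\theta\mp z,z)$. This does not affect $K_G$, since $q$ is an integer. In the new variables, and with $f=0$, the system is
\begin{equation}\label{moving}
\begin{aligned}
\partial_zy^+(\theta)&=-\Gamma_-(\theta-z)\,y^+(\theta)-\Gamma_+(\theta-z)\,y^-(\theta-2z)+\eps\,G^{-1}(\theta-z)\,\nu,\\
\partial_zy^-(\theta)&=-\Gamma_-(\theta+z)\,y^+(\theta+2z)-\Gamma_+(\theta+z)\,y^-(\theta)+\eps\,G^{-1}(\theta+z)\,\nu,
\end{aligned}
\end{equation}
where we have omitted the second argument $z$ of all the functions.

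\subsection{The model system}
Let $R$ and $s$ be positive $C^1$ functions of $t\in\T$, and let $G_0=\diag(R^2,s^2)$. The Christoffel matrices of the metric $G_0(\eps z)$ are $\eps A_z$ and $\eps A_\theta$, where
\[
A_z=\begin{pmatrix}R'/R&0\\0&s'/s\end{pmatrix},\qquad A_\theta=\begin{pmatrix}0&R'/R\\-RR'/s^2&0\end{pmatrix}.
\]
In~\eqref{moving} with this metric, replace the translated functions $y^\mp(\theta\mp2z)$ by their mean~$\bar y$. Writing $y^\pm=\bar y+v^\pm$ and using $t$ as the time variable, we obtain the \emph{model system}
\begin{equation}\label{model}
\dot v^\pm=-(A_z\mp A_\theta)\,v^\pm,\qquad \dot{\bar y}=-2A_z\bar y+G_0^{-1}\nu,\qquad \dot m=\bar y .
\end{equation}
Let $K_0$ be the operator on $\ZZ\times\R^2$ defined like $K_G$ from this system on $[0,2\pi]$. Its invertibility is governed by the \emph{holonomy}
\begin{equation}\label{h}
h=\int_0^{2\pi}\frac{R'(t)}{s(t)}\,dt .
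\end{equation}

\begin{lemma}\label{K0}
If $h\notin2\pi\Z$, then $K_0$ is invertible.
\end{lemma}

\begin{proof}
The equations for $v^+$, for $v^-$ and for $(\bar y,m,\nu)$ are decoupled. With $D=\diag(R,s)$, the first two become
\[
\frac{d}{dt}(Dv^\pm)=\pm\frac{R'}{s}\begin{pmatrix}0&1\\-1&0\end{pmatrix}Dv^\pm .
\]
Over one period, $v^\pm$ is therefore multiplied by a matrix conjugate to a rotation of angle $\pm h$, which does not have the eigenvalue~$1$. The last block is four-dimensional, so we only need to check that it is injective. Its equation is $\frac d{dt}(G_0\bar y)=\nu$. If $\bar y$ is periodic, then $\nu=0$ and $\bar y=G_0^{-1}a$ for a constant vector $a$. The condition $m(2\pi)=0$ then gives $a=0$.
\end{proof}

\subsection{Averaging}
Assume now that $R$ and $s$ are smooth and that $h\notin2\pi\Z$. Let $S_\theta$ and $S_z$ be smooth matrix-valued functions on $\T^2$ with zero mean in their first variable. Finally, let $\vartheta_j:\T\to\T$, $j\geq1$, be smooth maps such that
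\begin{equation}\label{phase}
\vartheta_j'\geq j/C_1\quad\text{and}\quad|\vartheta_j''|\leq C_1j\qquad\text{for all large } j .
\end{equation}

\begin{proposition}\label{average}
Fix $j$ large enough. Suppose that, for each large $q$, we are given a metric $G$ on $\T^2_q$ such that, uniformly as $q\to\infty$,
\begin{equation}\label{hyp}
G=G_0(t)+O(\eps),\qquad \Gamma_i=\eps A_i(t)+\eps S_i\bigl(\theta+\vartheta_j(t),t\bigr)+O(\eps^2).
\end{equation}
Then $\widehat L_G$ is invertible for all large $q$, and $\|\widehat L_G^{-1}\|\leq C\eps^{-2}$.
\end{proposition}

\begin{proof}
Put $W=(y^+,y^-,m,\nu)$. Equations~\eqref{moving} and~\eqref{m}, together with $\nu_z=0$, have the form
\[
\partial_zW=\bigl(\eps\,\BB(z,\eps z)+O(\eps^2)\bigr)W .
\]
Here $\BB(z,t)$ is a uniformly bounded family of operators on $\ZZ\times\R^4$. It is strongly continuous and $2\pi$-periodic in~$z$, and Lipschitz in $t$ for the operator norm. Let $\bar\BB(t)$ be its mean in $z$. The propagator over $[2\pi l,2\pi(l+1)]$ is
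\[
I+2\pi\eps\,\bar\BB(2\pi l\eps)+O(\eps^2)
\]
in operator norm. The propagator of $\dot W=\bar\BB(t)W$ over $[2\pi l\eps,2\pi(l+1)\eps]$ has the same expansion. Multiplying $q$ such factors, we find that $K_G=\bar K+O(\eps)$, where $\bar K$ is the operator defined like $K_G$ from this averaged system.

The mean in $z$ of a translate $y^\mp(\theta\mp2z)$ is $\bar y$. Hence the terms of $\bar\BB$ that do not contain $S_i$ form the generator $\BB_0(t)$ of the model system~\eqref{model}. The other terms are linear in $S_i$, so
\[
\bar\BB(t)=\BB_0(t)+\mathcal S\bigl(\vartheta_j(t),t\bigr),
\]
where $\mathcal S(a,t)$ is obtained by inserting $S_i(\cdot+a,t)$ in~\eqref{moving} and averaging. This function is independent of $j$, smooth in operator norm, and has zero mean in $a\in\T$. An integration by parts using~\eqref{phase} gives
\[
\mathcal I(t):=\int_0^t\mathcal S\bigl(\vartheta_j(t'),t'\bigr)\,dt'=O(1/j).
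\]
The substitution $W=(I+\mathcal I(t))\widetilde W$ turns the averaged system into one with generator $\BB_0+O(1/j)$. Therefore $\bar K=K_0+O(1/j)$.

By Lemma~\ref{K0}, $\bar K$ is invertible when $j$ is large. With such a $j$ fixed, $K_G$ has a uniformly bounded inverse for large $q$, and Lemma~\ref{reduce} applies.
\end{proof}

\section{Thin tubes}\label{tubes}

Let $\Sigma_\sigma$ be a tube with nonconstant perimeter. We first adjust its parametrization, without changing the surface.

We parametrize each cross-section with constant speed, so that $|c_\chi|=R_1(t)$, where $2\pi R_1$ is the perimeter. If $\ell$ is the arclength along $\gamma$, we choose the parameter $t\in\T$ so that $dt$ is proportional to $(1+a\,dR_1/d\ell)\,d\ell$, with $a>0$ small. Setting $s=|\gamma'(t)|$, we then have
\[
h_1:=\int_0^{2\pi}\frac{R_1'}{s}\,dt=\oint\frac{dR_1}{d\ell}\,dt>0 ,
\]
because the last integral is a positive multiple of $\oint(dR_1/d\ell)^2d\ell$. Fix any $\delta_0$ with $0<\delta_0<\pi/h_1$. Given $\sigma$, we consider the integers $q$ for which
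\begin{equation}\label{delta}
\delta:=q\sigma\in[\delta_0,2\delta_0].
\end{equation}
For small $\sigma$ there are at least two of them. We put $R=\delta R_1$, so the holonomy~\eqref{h} is $h=\delta h_1\in(0,2\pi)$. All the data below depend smoothly on $\delta$, and all the estimates, including those of Proposition~\ref{average}, are uniform on the compact interval~\eqref{delta}.

Let $\tau(t)$ be the mean in $\chi$ of $c_\chi\cdot c_t$. For $j\geq1$, define $\vartheta_j:\T\to\T$ by
\[
\vartheta_j(0)=0,\qquad \vartheta_j'=(\Lambda_j-\tau)/R_1^2,
\]
where the constant $\Lambda_j$ is chosen so that $\vartheta_j$ has degree $j$. Since $\Lambda_j$ is an increasing affine function of $j$, condition~\eqref{phase} holds. We set
\[
\tilde c(\theta,t)=\delta\,c\bigl(\theta+\vartheta_j(t),t\bigr),\qquad \kappa=\gamma''\cdot\tilde c,\qquad \Lambda=\delta^2\Lambda_j ,
\]
and write $\bar\kappa(t)$ for the mean of $\kappa$ in $\theta$. By construction, the mean in $\theta$ of $\tilde c_\theta\cdot\tilde c_t$ is the constant $\Lambda$.

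The dilated tube $q\Sigma_\sigma$ is parametrized on $\T_q^2$ by
\[
X^0(\theta,z)=q\,\gamma(\eps z)+\tilde c(\theta,\eps z).
\]
Using $\gamma'\cdot\tilde c=0$, we see that its metric has the coefficients
\begin{equation}\label{metric0}
E^0=R^2,\qquad F^0=\eps\,\tilde c_\theta\cdot\tilde c_t,\qquad H^0=s^2-2\eps\kappa+\eps^2|\tilde c_t|^2 .
\end{equation}
In view of~\eqref{eta}, the form $\eta$ is closed if $F$ is constant and $N$ is independent of~$\theta$. We now achieve this up to a small error. In the next lemma all the quantities are analytic functions of $(\theta,t,\eps)$, and the error terms may be differentiated in $(\theta,t)$.

\begin{lemma}\label{approx}
For fixed $j$, there are analytic functions $\alpha,\beta$ of $(\theta,t)\in\T^2$, polynomial in $\eps$ and vanishing at $\eps=0$, such that the metric of
\[
X(\theta,z)=X^0\bigl(\theta+\alpha(\theta,\eps z),\,z+\beta(\theta,\eps z)\bigr)
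\]
satisfies $F=\mathrm{const}+O(\eps^5)$, $N_\theta=O(\eps^5)$ and
\begin{equation}\label{metric1}
E=R^2+2\eps(\kappa-\bar\kappa)+O(\eps^2),\qquad F=\eps\Lambda+O(\eps^2),\qquad H=s^2-2\eps\kappa+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
X_\theta=(1+\alpha_\theta)X^0_\theta+\beta_\theta X^0_z,\qquad X_z=\eps\alpha_tX_\theta^0+(1+\eps\beta_t)X_z^0,
\]
where the derivatives of $X^0$ are evaluated at $(\theta+\alpha,t+\eps\beta)$. The coefficients~\eqref{metric0} depend on $\theta$ only through terms of order $\eps$. Thus, if $\alpha,\beta=O(\eps)$, the following two operations are available.
\begin{enumerate}
\item For $l\geq1$, adding $\eps^l(\alpha_l,\beta_l)$ to $(\alpha,\beta)$ changes $(E,F,H)$ by
\[
\eps^l\bigl(2R^2\partial_\theta\alpha_l,\ s^2\partial_\theta\beta_l,\ 0\bigr)+O(\eps^{l+1}).
\]
In this way we can make the coefficients of $\eps^l$ in $F$ and $N$ independent of $\theta$, without changing their means in $\theta$.
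\item For $l\geq2$, adding $\eps^{l-1}a(t)$ to $\alpha$ changes the metric by $O(\eps^l)$. The coefficient of $\eps^l$ in $F$ changes by $R^2a'+a\,\partial_\theta(\tilde c_\theta\cdot\tilde c_t)$. If its mean in $\theta$ was $g(t)$, it becomes $g+R^2a'$. This equals the constant $\oint gR^{-2}dt/\oint R^{-2}dt$ for a suitable periodic $a$.
\end{enumerate}
Start from $\alpha=\beta=0$ and apply (i) with $l=1$, taking
\[
R^2\partial_\theta\alpha_1=\kappa-\bar\kappa,\qquad s^2\partial_\theta\beta_1=\Lambda-\tilde c_\theta\cdot\tilde c_t .
\]
This gives~\eqref{metric1}. Then apply (ii) followed by (i) for $l=2,3,4$.
\end{proof}

\begin{proposition}\label{tubeadm}
Let $j$ be large and fixed, let $\sigma$ be small enough, and let $q$ satisfy~\eqref{delta}. Every analytic torus in some $C^3$-neighborhood of $\Sigma_\sigma$ has an admissible parametrization $\Psi$ on $\T_q^2$, for which $\theta+jz/q$ and $z/q$ are homotopic to the poloidal and toroidal angles. For $\Sigma_\sigma$ itself,
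\begin{equation}\label{ratio}
|\Psi_\theta|/|\Psi_z|\leq2\delta_0\max(R_1/s)+O(\eps).
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be given by Lemma~\ref{approx}. By~\eqref{metric1}, its metric satisfies
\[
\partial_zG=\eps\,G_0'(t)+O(\eps^2),\qquad \partial_\theta G=\eps\diag(2\kappa_\theta,-2\kappa_\theta)+O(\eps^2).
\]
The function $\kappa_\theta$ is $\delta\gamma''\cdot c_\chi$ evaluated at $(\theta+\vartheta_j(t),t)$, and $\gamma''\cdot c_\chi$ has zero mean in $\chi$. Hence~\eqref{hyp} holds, with matrices $S_i$ that do not depend on~$j$. Proposition~\ref{average} gives $\|\widehat L_G^{-1}\|\leq C\eps^{-2}$.

Let $-P$ be the mean of $N$ in $\theta$, and define $\RR$ and $\FF$ from $X$ and~$P$. By~\eqref{eta} and Lemma~\ref{approx},
\[
\|\RR(0)\|_{C^1}\leq C\eps^5 .
\]
Formula~\eqref{lin} shows that $T:=D\FF(0,0)$ differs from $\widehat L_G$ by $O(\eps^5)$, so $\|T^{-1}\|\leq C\eps^{-2}$. The derivatives of $X$ and $P$ of orders one to four are bounded uniformly in $q$. Therefore $D\FF$ is Lipschitz on the unit ball, with a constant independent of $q$.

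It follows that, for a suitable constant $C'$ and small $\eps$, the map $\id-T^{-1}\FF$ sends the closed ball of radius $C'\eps^3$ into itself and has Lipschitz constant $O(\eps)$ there. Its fixed point is a zero $(\varphi_*,0)$ of $\FF$, with $\|\varphi_*\|_\YY=O(\eps^3)$. At this point $D\FF=T+O(\eps^3)$ is invertible. We conclude by applying Lemma~\ref{open} and undoing the dilation. The statement about the angles holds because $\vartheta_j$ has degree $j$, and~\eqref{ratio} follows from~\eqref{metric1}.
\end{proof}

\section{Tori of revolution}\label{revolution}

Let $\Sigma_0$ be generated by a closed embedded analytic curve $(r(\ell),Z(\ell))$ with $r>0$, parametrized by arclength $\ell\in\R/\ell_0\Z$. The function $r$ is not constant.

\begin{proposition}\label{revadm}
For each $q\geq1$, every analytic torus in some $C^3$-neighborhood of $\Sigma_0$ has an admissible parametrization on $\T_q^2$, for which $z/q$ and $\theta$ are homotopic to the poloidal and toroidal angles.
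\end{proposition}

Let $\mathcal P$ be the Baire space of orientation-preserving $C^2$ diffeomorphisms $\ell:\R/2\pi q\Z\to\R/\ell_0\Z$. Each of them defines a parametrization
\[
X(\theta,z)=\bigl(r(\ell(z))\cos\theta,\ r(\ell(z))\sin\theta,\ Z(\ell(z))\bigr)
\]
with metric $G=\diag(R^2,s^2)$, where $R=r\circ\ell$ and $s=\ell'$. In this section we view $R$ and $s$ as functions of $z$. From~\eqref{L} we find
\[
L_Gx=\begin{pmatrix}(R^2x^\theta_z)_z-R^2x^\theta_{\theta\theta}-(R^2)'x^z_\theta\\[2pt] (s^2x^z_z)_z-s^2x^z_{\theta\theta}+(R^2)'x^\theta_\theta\end{pmatrix}.
\]
For $n\in\Z\setminus\{0\}$ and $x=(a(z),-\mathrm i\,b(z))\,e^{\mathrm in\theta}$, the equation $L_Gx=0$ becomes the real system
\begin{equation}\label{ode}
(R^2a')'+n^2R^2a=n(R^2)'b,\qquad (s^2b')'+n^2s^2b=n(R^2)'a .
\end{equation}

\begin{lemma}\label{generic}
For each $n\neq0$, the set of those $\ell\in\mathcal P$ for which~\eqref{ode} has no nonzero periodic solution is open and dense.
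\end{lemma}

\begin{proof}
Let $d(\ell)$ be the dimension of the space of periodic solutions. It is the nullity of $\mathsf M-I$, where $\mathsf M$ is the monodromy matrix in the variables $(a,R^2a',b,s^2b')$. Since $\mathsf M$ depends smoothly on $\ell$, the function $d$ is upper semicontinuous. This gives openness.

Let $\mathcal V\subset\mathcal P$ be open and nonempty. The subset of $\mathcal V$ where $d$ is minimal is open, so it contains some $\ell$ that is not of class $C^3$ on any interval. It suffices to prove that $d(\ell)=0$.

Let $(a,b)$ be a periodic solution for this $\ell$. System~\eqref{ode} is the Euler--Lagrange equation of
\[
Q_\ell(a,b)=\oint\Bigl(R^2(a'^2-n^2a^2)+s^2(b'^2-n^2b^2)+2n(R^2)'ab\Bigr)dz ,
\]
and $Q_\ell$ vanishes on its periodic solutions. Given a smooth periodic function $\phi$, the matrix $\mathsf M-I$ has constant rank along $\ell+\tau\phi$ for small $\tau$. Hence $(a,b)$ belongs to a differentiable family $(a_\tau,b_\tau)$ of periodic solutions. Differentiating $Q_{\ell+\tau\phi}(a_\tau,b_\tau)=0$ at $\tau=0$, we get
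\[
\oint\Bigl(\phi\,(rr')(\ell)\bigl(a'^2-n^2a^2-2n(ab)'\bigr)+\phi'\,s\,(b'^2-n^2b^2)\Bigr)dz=0 .
\]
As $\phi$ is arbitrary,
\begin{equation}\label{firstvar}
\bigl(s\,(b'^2-n^2b^2)\bigr)'=(rr')(\ell)\bigl(a'^2-n^2a^2-2n(ab)'\bigr).
\end{equation}
We know that $R\in C^2$ and $s\in C^1$. Equations~\eqref{ode} then imply that $a$, $b$ and $w:=s^2b'$ are of class $C^2$. So the right-hand side of~\eqref{firstvar} is $C^1$, and
\[
s\,(b'^2-n^2b^2)=w^2s^{-3}-n^2b^2s
\]
is $C^2$. Wherever $(b,w)\neq(0,0)$, the last expression has a negative partial derivative with respect to $s$. Near such a point the implicit function theorem would give $s\in C^2$, that is, $\ell\in C^3$, which we have excluded. Therefore $b\equiv0$. The second equation in~\eqref{ode} now shows that $a$ vanishes on an interval where $R'\neq0$, and the first one gives $a\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{revadm}]
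The holonomy~\eqref{h} is $h=\oint r'(\ell(z))\,dz$. It is small and positive if $dz$ is proportional to $(1+\epsilon\,r'(\ell))\,d\ell$ with $\epsilon>0$ small. Thus $\{h\notin2\pi\Z\}$ is a nonempty open subset of $\mathcal P$. By Lemma~\ref{generic} and Baire's theorem, it contains some $\ell$ for which none of the systems~\eqref{ode} has a nonzero periodic solution.

For this $\ell$, the operator $\widehat L_G$ is injective. Indeed, if $L_Gx=\mu$, the nonzero Fourier modes of $x$ in $\theta$ vanish. The zero mode satisfies $(Gx')'=\mu$, which forces $\mu=0$ and then $x=0$, as $x$ is periodic and has zero mean. By Lemma~\ref{reduce}, $K_G$ is injective too.

Next we show that $K_G-K_0$ is compact. Since $G$ is independent of $\theta$, system~\eqref{moving} is exactly the model system~\eqref{model} with the additional terms $-\eps(A_z\pm A_\theta)\,v^\mp(\theta\mp2z)$ in the equations for $\partial_zv^\pm$. Expand its propagator in powers of these terms; the series converges in operator norm. The term of order $k\geq1$ is an integral over $0<z_1<\dots<z_k<2\pi q$ of bounded matrices applied to the initial data translated by $\pm2(z_1-z_2+z_3-\cdots)$. It is thus a convolution in $\theta$ with an integrable kernel, which is compact on $C^0(\T)$.

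As $K_0$ is invertible by Lemma~\ref{K0}, the Fredholm alternative shows that $K_G$ is invertible. This remains true after a small perturbation of $\ell$ in $C^2$, so we may take $\ell$ analytic. Then $X$ is analytic, and $\eta_X=dN$ by~\eqref{eta}. With $P=-N$ we have $\RR(0)=0$, and $D\FF(0,0)=\widehat L_G$ is invertible by~\eqref{lin} and Lemma~\ref{reduce}. Lemma~\ref{open}, with $\varphi_*=0$, completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{final}

For a tube, we apply Proposition~\ref{tubeadm} with two different integers $q$ satisfying~\eqref{delta}. For a torus of revolution, we apply Proposition~\ref{revadm} with $q=1$ and $q=2$. In both cases we let $\mathcal U$ be the intersection of the two neighborhoods obtained.

Let $\Sigma\in\mathcal U$ be analytic, and let $\omega,\iota$ be given. We define the angles $\chi,\zeta$ and the functions $b_1,b_2$ by
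\[
\begin{array}{llll}
\chi=\theta+jz/q,&\zeta=z/q,&(b_1,b_2)=\omega\,(\iota-j,\ q)&\text{for a tube},\\[3pt]
\chi=z/q,&\zeta=\theta,&(b_1,b_2)=\omega\,(1,\ q\iota)&\text{for a torus of revolution}.
\end{array}
\]
In either case $b_1\partial_\theta+b_2\partial_z=\omega(\partial_\zeta+\iota\,\partial_\chi)$. The function $\lambda=b_2^2-b_1^2$ vanishes at $0$ only if $\iota(0)=j\pm q$ or $\iota(0)=\pm1/q$, respectively. Hence $\lambda(0)\neq0$ for at least one of the two values of $q$, which we now fix. We shrink the interval for $\rho$ so that $\lambda$ has no zeros.

Apply Proposition~\ref{CK} to the admissible parametrization of $\Sigma$, with $J=\pm1/(4\pi^2q)$ and the sign chosen so that $\rho$ increases outwards. Then $\rho$ is the signed volume measured from $\Sigma$. Define $u$ and $B$ by~\eqref{ansatz}. They are tangent to the level sets of $\rho$, and~\eqref{Bform} holds. They are divergence-free, because the Jacobian is constant and $b_1,b_2$ depend only on~$\rho$. Moreover,
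\[
u\times B=\lambda\,\Phi_\theta\times\Phi_z=J\lambda(\rho)\nabla\rho
\]
is a gradient that vanishes nowhere. Finally,
\[
B\cdot\nabla B-u\cdot\nabla u=(b_1\partial_\theta+b_2\partial_z)^2\Phi-(b_2\partial_\theta+b_1\partial_z)^2\Phi=\lambda\,\Box\Phi=\nabla\Pi .
\]
Thus $(u,B,\Pi)$ solves~\eqref{mhd}, and Theorem~\ref{main} is proved.

\begin{proof}[Proof of Corollary~\ref{cor}]
Represent the knot type by a nonplanar polygon $\mathsf P$ whose edges have pairwise different lengths, with no two consecutive edges collinear. An isometry preserving $\mathsf P$ preserves each edge and hence fixes each vertex, so it is the identity.

The same is true of every compact set close enough to $\mathsf P$ in the Hausdorff distance. Otherwise there would be compact sets converging to $\mathsf P$, each preserved by a nontrivial isometry. This isometry fixes the center of the smallest ball containing the set, so its linear part has an eigenvalue different from~$1$. After passing to a power, the linear part is at distance at least $1$ from the identity. A subsequence would then converge to a nontrivial isometry of $\mathsf P$.

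Take an analytic curve $\gamma$ of the given knot type close to $\mathsf P$, and circular cross-sections of nonconstant radius. In Section~\ref{tubes}, choose $\delta_0$ so small that $2\delta_0\max(R_1/s)<M$, and fix $j$. We perform the construction above with $\Sigma=\Sigma_\sigma$. On this surface, \eqref{ansatz} gives
\[
\frac{|u|}{|B|}\leq\frac{q\,|\Phi_\theta|+|\iota(0)-j|\,|\Phi_z|}{q\,|\Phi_z|-|\iota(0)-j|\,|\Phi_\theta|}.
\]
By~\eqref{ratio}, this is less than $M$ when $\sigma$ is small, since $q\to\infty$ as $\sigma\to0$. After reducing $\rho_0$, the inequality $|u|<M|B|$ holds throughout $\Omega$. If $\sigma$ and $\rho_0$ are small, every flux surface is close to $\mathsf P$ and therefore has no nontrivial isometry.

Finally, an isometry of $\Omega$ that preserves $u$ and $B$ up to sign permutes the flux surfaces, which are the leaves of the distribution spanned by these fields. It also preserves the volume that each of them encloses. So it maps every flux surface onto itself, and it must be the identity.
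\end{proof}

\end{document}
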